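\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\en}{\mathcal{E}_q}
\newcommand{\nl}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Minimality of the ball by symmetrization]{Minimality of the ball for the charge-qubit energy by symmetrization}
\author{Claude}
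\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for small charge, balls are the only minimizers of the charge-qubit energy of Mazzoleni, Muratov, and Ruffini. The proof uses neither the existence and regularity theory for optimal sets nor any analysis of nearly spherical sets. We compare an arbitrary state with its symmetric decreasing rearrangement, and control the resulting error by one application of the Fusco--Julin isoperimetric inequality to a solid of revolution in $\R^5$. The same argument gives a stability estimate for all competitors, however far from a ball.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a charge $q\geq0$, consider the Hartree functional
\[
E_q(v)\defeq\int_{\R^3}|\nabla v|^2\dd x+\frac q2\int_{\R^3}\int_{\R^3}\frac{v^2(x)v^2(y)}{|x-y|}\dd x\dd y,\qquad v\in H^1(\R^3).
\]
The ground-state energy of a quasi-open set $\Om\subset\R^3$ of finite measure is
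\[
\en(\Om)\defeq\inf\big\{E_q(v)\colon v\in H^1_0(\Om),\ \norm{v}_2=1\big\},
\]
and the problem is to find the optimal sets in
\begin{equation}\label{eq:problem}
e_q(m)\defeq\inf\big\{\en(\Om)\colon \Om\text{ quasi-open},\ |\Om|=m\big\}.
\end{equation}
A dilation reduces every volume $m$ to that of the unit ball $B_1$ (see Remark~\ref{rem:asym}). The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Top}}]\label{thm:global}
There is $q_0>0$ such that, if $0\leq q\leq q_0$, then $e_q(|B_1|)=\en(B_1)$, and a quasi-open set of volume $|B_1|$ attains this value if and only if it differs from a translate of $B_1$ by a set of Sobolev capacity zero.
\end{theorem}

Mazzoleni, Muratov, and Ruffini \cite{MMR} proposed \eqref{eq:problem} as a model for the design of a superconducting charge qubit, and they conjectured Theorem~\ref{thm:global}. Using the quantitative Faber--Krahn inequality and the regularity theory of free boundaries, they proved that for small $q$ minimizers exist and are $C^{2,\alpha}$-close to a ball.

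Topaloglu \cite{Top} obtained Theorem~\ref{thm:global} by combining that result with a stability estimate for nearly spherical sets. For this estimate he continues the ground state of the ball across the sphere, transports the problem to $B_1$ by a diffeomorphism, and analyzes a Robin form in spherical harmonics. He also reports an anonymous preprint, which we have not seen, in which the local analysis is done with the implicit function theorem. For a related energy, quadratic in the state, Mazzoleni, Moraschi, and Ruffini \cite{MMR26} prove near-sphericity first and then use a second shape derivative.

The proof below has no regularity step and no local step. The set $\Om$ enters only through the fact that $|v|$ belongs to
\[
\K\defeq\big\{v\in H^1(\R^3)\colon v\geq0,\ |\{v>0\}|\leq|B_1|\big\}
\]
whenever $v\in H^1_0(\Om)$ and $|\Om|=|B_1|$. We deduce Theorem~\ref{thm:global} from an inequality on this whole class. In it, $u_q$ is the radial ground state of $B_1$, constructed in Lemma~\ref{lem:ball}.

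\begin{theorem}\label{thm:stability}
There are $q_0,\kappa>0$ such that, for all $0\leq q\leq q_0$ and all $v\in\K$ with $\norm{v}_2=1$,
\begin{equation}\label{eq:stability}
E_q(v)-\en(B_1)\geq\kappa\inf_{a\in\R^3}\norm{v-u_q(\cdot-a)}_2^2 .
\end{equation}
\end{theorem}

Theorem~\ref{thm:stability} takes the place of the two-sided $H^{1/2}$ estimate for nearly spherical sets in \cite[Theorem 1.2]{Top}, which we neither use nor reprove. It is stated in a weaker norm, but it needs no proximity assumption.

The proof has three ingredients. (a) Symmetrization of $v$ lowers the Dirichlet integral and raises the potential energy. The increase is at most $Cq\norm{v-u_q}_2^2$, so it is quadratic and carries the small factor $q$ (Lemma~\ref{lem:comparison}). (b) For $h\in\K$, the Dirichlet integral of $h$ bounds the perimeter of
\[
\big\{(x,y)\in\R^3\times\R^2\colon|y|^2<h(x)\big\}.
\]
The bound is exact for $h=(1-|x|^2)_+$, when this set is the unit ball of $\R^5$. The isoperimetric inequality of Fusco and Julin \cite{FJ} then gives $L^2$ stability of this paraboloid (Lemma~\ref{lem:torsion}). (c) An increasing change of the dependent variable turns $u_q$ into the paraboloid, and it enlarges the P\'olya--Szeg\H{o} deficit by at most a constant factor (Section~\ref{sec:stability}). Apart from textbook facts, the inequality of \cite{FJ} is the only result used without proof.

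Section~\ref{sec:ball} treats the ball state and (a), and Section~\ref{sec:solid} treats (b). We prove Theorem~\ref{thm:stability} in Section~\ref{sec:stability} and Theorem~\ref{thm:global} in Section~\ref{sec:global}.

\subsection*{Notation}
The space $H^1_0(\Om)$ consists of the functions in $H^1(\R^3)$ whose quasi-continuous representative vanishes quasi-everywhere outside $\Om$. Integrals and norms without a domain are over $\R^3$, and \emph{normalized} means $\norm{v}_2=1$. Radial functions are also regarded as functions of $r=|x|$. We write
\[
\nl(f,g)\defeq\frac12\iint\frac{f(x)g(y)}{|x-y|}\dd x\dd y,
\]
and recall that $\nl(f,f)\geq0$ for real $f\in L^{6/5}(\R^3)$ \cite[Theorem 9.8]{LL}.

For $v\in\K$, the symmetric decreasing rearrangement $v^*$ belongs to $H^1_0(B_1)$ and is equimeasurable with $v$. The P\'olya--Szeg\H{o} inequality \cite[Lemma 7.17]{LL} says that
\[
\delta(v)\defeq\norm{\nabla v}_2^2-\norm{\nabla v^*}_2^2\geq0 .
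\]
The letters $c$ and $C$ stand for positive absolute constants, not always the same. In particular, they do not depend on $q$.

\subsection*{Note on related work}
The identity \eqref{eq:square} is taken from \cite{Top}. Absorbing a Coulomb term by means of \cite{FJ} is the idea of Julin's proof \cite{Jul} that small liquid drops are round. Estimates of the same kind as Lemma~\ref{lem:torsion}, for eigenfunctions and resolvents, are due to Allen, Kriventsov, and Neumayer \cite{AKN23,AKN25}; what we contribute there is the short proof. Guerra, Machado, and Ramos \cite{GMR} derive the sharp stability of the Saint-Venant inequality by applying the Fusco--Julin inequality to each level set of the torsion function. Passing to $\R^5$ lets us apply it only once, so that all levels have the same center. Solids of revolution are a known device for turning geometric inequalities into functional ones; see Klartag \cite{Kla}. The quantity $h+|\nabla h|^2/4$ in \eqref{eq:perimeter} is, up to normalization, Weinberger's auxiliary function \cite{Wei}.

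\section{The ball state and a comparison by symmetrization}\label{sec:ball}

To a radial normalized function $u\in H^1_0(B_1)$ we associate
\[
V\defeq u^2*\frac1{|x|},\qquad \mu\defeq\int\big(|\nabla u|^2+qVu^2\big)\dd x,\qquad L(w)\defeq\int\big(|\nabla w|^2+(qV-\mu)w^2\big)\dd x .
\]
The first lemma collects what we need to know about the ground state of the ball.

\begin{lemma}\label{lem:ball}
For every sufficiently small $q\geq0$ there is a radial normalized function $u=u_q\in H^1_0(B_1)$, continuous on $\R^3$ and positive in $B_1$, with the following properties.
\begin{enumerate}
\item[(i)] We have $0\leq u,V\leq C$ on $\R^3$. For $0<r\leq1$, the function $k(r)\defeq-u'(r)/r$ and the potential $V$ satisfy
\[
c\leq k(r)\leq C,\qquad|k'(r)|\leq Cr,\qquad0\leq-V'(r)\leq Cr .
\]
\item[(ii)] Every nonnegative normalized $w\in H^1_0(B_1)$ satisfies $L(w)\geq c\norm{w-u}_{H^1}^2$.
\end{enumerate}
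\end{lemma}

\begin{proof}
By the direct method, $E_q$ has a minimizer $u\geq0$ among the radial normalized functions in $H^1_0(B_1)$. The first Dirichlet eigenfunction of $B_1$, whose eigenvalue is $\pi^2$, is a competitor. Hence $\pi^2\leq\norm{\nabla u}_2^2\leq\pi^2+Cq$. Hardy's inequality gives $V\leq2\norm{u}_2\norm{\nabla u}_2\leq C$, and so $\pi^2\leq\mu\leq\pi^2+Cq$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
-\Delta u=f\defeq(\mu-qV)u\quad\text{in }B_1 .
\end{equation}
It holds for radial test functions and, since $u$ and $V$ are radial, for all test functions by averaging over rotations. We take $q$ so small that $\mu-qV\geq\pi^2/2$.

(i) Since $\norm{f}_2\leq C$, the function $u$ is bounded in $H^2(B_1)$. Thus it is continuous and $u\leq C$. Integrating \eqref{eq:EL} and $-\Delta V=4\pi u^2$ over $B_r$, we find
\[
k(r)=\int_0^1s^2f(sr)\dd s,\qquad-V'(r)=4\pi r\int_0^1s^2u(sr)^2\dd s .
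\]
Therefore $0\leq k\leq C$ and $0\leq-V'(r)\leq Cr$. It follows that $|f'(r)|\leq Cr$, and then that $|k'(r)|\leq Cr$. As $k\geq0$, the function $u$ is nonincreasing, so that
\[
k(r)\geq\frac{\pi^2}2\int_0^1s^2u(s)\dd s=\frac\pi8\int u\dd x\geq\frac{\pi}{8\norm{u}_\infty}\geq c .
\]
In particular $u$ is strictly decreasing on $[0,1]$, and hence positive in $B_1$.

(ii) Since $V\geq0$, the second Dirichlet eigenvalue of $-\Delta+qV$ on $B_1$ is at least that of $-\Delta$. For small $q$ the latter exceeds $\mu+c$. By \eqref{eq:EL}, $u$ is therefore the first eigenfunction, and $L(\eta)\geq c\norm{\eta}_2^2$ for all $\eta\in H^1_0(B_1)$ orthogonal to $u$ in $L^2$. Together with $L(\eta)\geq\norm{\nabla\eta}_2^2-\mu\norm{\eta}_2^2$, this gives $L(\eta)\geq c\norm{\eta}_{H^1}^2$. Now write $w=\alpha u+\eta$ with $\eta\perp u$. Then $L(w)=L(\eta)$ and $0\leq\alpha\leq1$, so $1-\alpha\leq(1-\alpha^2)^{1/2}=\norm{\eta}_2$. Hence $\norm{w-u}_{H^1}\leq C\norm{\eta}_{H^1}$, and (ii) follows.
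\end{proof}

From now on $q$ is as in Lemma~\ref{lem:ball} and $u=u_q$. For normalized $v\in\K$ we set
\[
\e(v)\defeq\delta(v)+L(v^*).
\]
This quantity does not change when $v$ is translated. By Lemma~\ref{lem:ball}(ii),
\begin{equation}\label{eq:eps}
\delta(v)+\norm{v^*-u}_{H^1}^2\leq C\e(v).
\end{equation}
The next lemma bounds the energy deficit from below by $\e(v)$, up to a small quadratic error.

\begin{lemma}\label{lem:comparison}
For every normalized $v\in\K$ and every $a\in\R^3$,
\begin{equation}\label{eq:comparison}
E_q(v)-E_q(u)\geq\e(v)-Cq\norm{v-u(\cdot-a)}_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
After translating $v$, we may assume that $a=0$. Since $2\nl(u^2,g)=\int Vg\dd x$, expanding $\nl(v^2,v^2)$ about $u^2$ gives
\begin{equation}\label{eq:square}
E_q(v)-E_q(u)=L(v)+q\nl(v^2-u^2,v^2-u^2).
\end{equation}
The last term is nonnegative, and $L(v)=\e(v)-q\int V\big((v^*)^2-v^2\big)\dd x$. So it suffices to prove that
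\begin{equation}\label{eq:potential}
\int V\big((v^*)^2-v^2\big)\dd x\leq C\norm{v-u}_2^2 .
\end{equation}

The point is that, inside the ball, $V$ is a function of $u$. Define $\Phi$ on $[0,\infty)$ by $\Phi(u(r))=V(r)$ for $0\leq r\leq1$ and $\Phi(t)=V(0)$ for $t\geq u(0)$. By Lemma~\ref{lem:ball}(i) we have $0\leq V'/u'\leq C$ on $(0,1]$. Hence $\Phi$ is nondecreasing, with $0\leq\Phi\leq C$ and Lipschitz constant at most $C$. Let
\[
R(x,t)\defeq\int_{u(x)}^t2s\big(\Phi(s)-V(x)\big)\dd s,\qquad x\in\R^3,\ t\geq0 .
\]
The function $H(t)\defeq\int_0^t2s\Phi(s)\dd s$ satisfies $\int H(v)\dd x=\int H(v^*)\dd x<\infty$ by equimeasurability. Therefore
\begin{equation}\label{eq:R}
\int V\big((v^*)^2-v^2\big)\dd x=\int R(x,v(x))\dd x-\int R(x,v^*(x))\dd x .
\end{equation}

If $x\in B_1$, then $V(x)=\Phi(u(x))$, and $R(x,t)\geq0$ because $\Phi$ is nondecreasing. Moreover
\[
s\,|\Phi(s)-\Phi(u(x))|\leq\big(|s-u(x)|+u(x)\big)\,|\Phi(s)-\Phi(u(x))|\leq C|s-u(x)|,
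\]
so that $R(x,t)\leq C(t-u(x))^2$. If $x\notin B_1$, then $u(x)=v^*(x)=0$, so that $R(x,v^*(x))=0$ and $R(x,t)\leq H(t)\leq Ct^2$. In both cases $R(x,v^*(x))\geq0$ and $R(x,v(x))\leq C(v(x)-u(x))^2$. Thus \eqref{eq:R} implies \eqref{eq:potential}.
\end{proof}

\section{The paraboloid and a solid of revolution}\label{sec:solid}

This section does not involve the charge. Let $\BB$ be the unit ball of $\R^5$ and let $P$ denote the perimeter. We use the strong form of the quantitative isoperimetric inequality \cite[Theorem 1.1]{FJ} in dimension five, in the equivalent form given at the beginning of \cite[Section 3]{FJ}.

\begin{theorem}[Fusco--Julin]\label{thm:FJ}
For every set $S\subset\R^5$ of finite perimeter with $|S|=|\BB|$ there is $z_0\in\R^5$ such that
\[
P(S)-\int_S\frac{4}{|z-z_0|}\dd z\leq C\big(P(S)-P(\BB)\big).
\]
\end{theorem}

Since $P(S)\geq P(\BB)=\int_\BB4|z|^{-1}\dd z$, it follows that
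\begin{equation}\label{eq:FJ}
\int_\BB\frac{\mathrm dz}{|z|}-\int_S\frac{\mathrm dz}{|z-z_0|}\leq C\big(P(S)-P(\BB)\big).
\end{equation}
We turn this into a stability estimate for the paraboloid
\[
p(x)\defeq(1-|x|^2)_+,\qquad x\in\R^3,
\]
which is a multiple of the torsion function of $B_1$.

\begin{lemma}\label{lem:torsion}
For every $h\in\K$ with $\int h\dd x=\int p\dd x$ there is $a\in\R^3$ such that
\[
\norm{h-p(\cdot-a)}_2^2\leq C\big(\delta(h)+\norm{\nabla(h^*-p)}_2^2\big).
\]
\end{lemma}

\begin{proof}
Since $-\Delta p=6$ in $B_1$ and $h^*-p\in H^1_0(B_1)$ has integral zero, we have $\int\nabla p\cdot\nabla(h^*-p)\dd x=0$. Hence
\begin{equation}\label{eq:d}
d\defeq\delta(h)+\norm{\nabla(h^*-p)}_2^2=\norm{\nabla h}_2^2-\norm{\nabla p}_2^2 .
\end{equation}
Let
\[
S\defeq\big\{z=(x,y)\in\R^3\times\R^2\colon|y|^2<h(x)\big\}.
\]
The same construction applied to $p$ produces $\BB$, and $|S|=\pi\int h\dd x=\pi\int p\dd x=|\BB|$.

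\smallskip
\noindent\emph{Step 1: the perimeter of $S$.} We have
\begin{equation}\label{eq:perimeter}
P(S)\leq2\pi\int\Big(h+\frac14|\nabla h|^2\Big)^{1/2}\dd x .
\end{equation}
For smooth $h$ this is the formula for the area of a hypersurface of revolution. In general, take $X=(X',X'')\in C^1_c(\R^5;\R^3\times\R^2)$ with $|X|\leq1$, and set
\[
A(x,s)\defeq\int_{\{|y|^2<s\}}X'(x,y)\dd y=\frac12\int_0^s\int_{\mathbb S^1}X'(x,\sqrt\sigma\,\omega)\dd\omega\dd\sigma .
\]
The field $x\mapsto A(x,h(x))$ belongs to $H^1$ and has compact support, so its divergence has integral zero. We expand this divergence by the chain rule, and we apply the divergence theorem to $X''$ on each disc $\{|y|^2<h(x)\}$. The result is
\[
\int_S\dive X\dd z=\int_{\R^3}\int_{\mathbb S^1}X\big(x,\sqrt{h}\,\omega\big)\cdot\Big(-\frac12\nabla h,\ \sqrt h\,\omega\Big)\dd\omega\dd x ,
\]
and taking the supremum over $X$ proves \eqref{eq:perimeter}.

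The integrand in \eqref{eq:perimeter} vanishes almost everywhere outside $\{h>0\}$, a set of measure at most $|B_1|$. On this set we use $2\sqrt t\leq1+t$, and obtain
\[
P(S)\leq\pi\Big(|B_1|+\int h\dd x+\frac14\norm{\nabla h}_2^2\Big).
\]
For $h=p$ the right-hand side equals $2\pi|B_1|=8\pi^2/3=P(\BB)$, because $p+\frac14|\nabla p|^2=1$ in $B_1$. By \eqref{eq:d}, we conclude that
\begin{equation}\label{eq:deficit}
P(S)-P(\BB)\leq\frac\pi4\,d .
\end{equation}

\smallskip
\noindent\emph{Step 2: the distance from $p$.} Let $z_0=(a,b)$ be as in \eqref{eq:FJ}. The slices of $S$ are discs centered at $y=0$, and the integral of a radially decreasing function over a disc of given radius is largest when the two centers agree. So \eqref{eq:FJ} remains true with $b=0$. After translating $h$ we may also assume that $a=0$. Since $|S|=|\BB|$, the estimates \eqref{eq:FJ} and \eqref{eq:deficit} give
\begin{equation}\label{eq:symdiff}
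\int_{S\triangle\BB}\Big|1-\frac1{|z|}\Big|\dd z=\int_\BB\frac{\mathrm dz}{|z|}-\int_S\frac{\mathrm dz}{|z|}\leq Cd .
\end{equation}

Fix $x$ with $h(x)\leq2$. The slice of $S\triangle\BB$ over $x$ is the annulus on which $s=|y|^2$ lies between $p(x)$ and $h(x)$. On this annulus,
\[
\Big|1-\frac1{|z|}\Big|\geq\frac15|s-p(x)| .
\]
Indeed, if $|x|\leq1$, then $|z|^2-1=s-p(x)$ and $|z|(|z|+1)\leq3+\sqrt3<5$. If $|x|>1$, then $p(x)=0$ and $1-|z|^{-1}\geq1-(1+s)^{-1/2}\geq s/5$. Integrating over the annulus, on which $\mathrm dy=\pi\dd s$, and then over $x$, we obtain from \eqref{eq:symdiff}
\[
\frac\pi{10}\int_{\{h\leq2\}}(h-p)^2\dd x\leq Cd .
\]
For the remaining values of $h$ we use $0\leq p\leq1$, equimeasurability, and the Poincar\'e inequality in $B_1$:
\[
\int_{\{h>2\}}(h-p)^2\dd x\leq\int_{\{h>2\}}h^2\dd x=\int_{\{h^*>2\}}(h^*)^2\dd x\leq4\norm{h^*-p}_2^2\leq Cd .
\]
The sum of the last two estimates is the assertion.
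\end{proof}

\section{Stability of the ball}\label{sec:stability}

We now transfer Lemma~\ref{lem:torsion} from $p$ to $u$ and use it to absorb the error in Lemma~\ref{lem:comparison}.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $v\in\K$ be normalized and write $\e\defeq\e(v)$. We claim that there is $a\in\R^3$ with
\begin{equation}\label{eq:claim}
\norm{v-u(\cdot-a)}_2^2\leq C\e .
\end{equation}
The left-hand side is at most $2$. In proving the claim we may therefore assume that $\e\leq\e_0$, where $\e_0>0$ is an absolute constant chosen in Step 2.

\smallskip
\noindent\emph{Step 1: a change of the dependent variable.} Define $F$ on $[0,u(0)]$ by $F(u(r))=1-r^2$ for $0\leq r\leq1$. Differentiating and using $u'=-rk$, we get
\[
F'(u(r))=\frac2{k(r)},\qquad F''(u(r))=\frac{2k'(r)}{r\,k(r)^3},\qquad0<r\leq1 .
\]
We extend $F$ to a $C^1$ function on $[0,\infty)$ that is affine beyond $u(0)$. Then $F(0)=0$ and $F(u)=p$ on $\R^3$. By Lemma~\ref{lem:ball}(i), $c\leq F'\leq\Lambda$ for an absolute constant $\Lambda$, and $F'$ has Lipschitz constant at most $C$. Since $|\nabla u|\leq C$ and
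\[
\nabla\big(F(v^*)-p\big)=F'(v^*)\nabla(v^*-u)+\big(F'(v^*)-F'(u)\big)\nabla u,
\]
it follows from \eqref{eq:eps} that
\begin{equation}\label{eq:Fstar}
\norm{F(v^*)-p}_{H^1}^2\leq C\norm{v^*-u}_{H^1}^2\leq C\e .
\end{equation}

Next let $G(t)\defeq\int_0^t(\Lambda^2-F'(s)^2)^{1/2}\dd s$. Both $F$ and $G$ are nondecreasing Lipschitz functions of class $C^1$ that vanish at zero. Hence $F(v),G(v)\in\K$, with $F(v)^*=F(v^*)$ and $G(v)^*=G(v^*)$. Since $(F')^2+(G')^2=\Lambda^2$, the chain rule gives
\[
\delta(F(v))+\delta(G(v))=\Lambda^2\delta(v).
\]
The second term on the left is nonnegative, so by \eqref{eq:eps}
\begin{equation}\label{eq:Fdelta}
\delta(F(v))\leq\Lambda^2\delta(v)\leq C\e .
\end{equation}

\smallskip
\noindent\emph{Step 2: proof of the claim.} Let $h\defeq\lambda F(v)\in\K$, where $\lambda>0$ is chosen so that $\int h\dd x=\int p\dd x$. Since $\int F(v)\dd x=\int F(v^*)\dd x$ and $F(v^*)-p$ vanishes outside $B_1$, \eqref{eq:Fstar} gives $|\lambda^{-1}-1|\leq C\sqrt\e$. For $\e_0$ small enough we thus have $|\lambda-1|\leq C\sqrt\e\leq1/2$. Now $\delta(h)=\lambda^2\delta(F(v))$ and
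\[
h^*-p=\lambda\big(F(v^*)-p\big)+(\lambda-1)p,
\]
so \eqref{eq:Fstar} and \eqref{eq:Fdelta} yield
\begin{equation}\label{eq:h}
\delta(h)+\norm{\nabla(h^*-p)}_2^2\leq C\e .
\end{equation}
By Lemma~\ref{lem:torsion} there is $a\in\R^3$ with $\norm{h-p(\cdot-a)}_2\leq C\sqrt\e$. Since $F'\geq c$ and $F(u)=p$,
\[
c\norm{v-u(\cdot-a)}_2\leq\norm{F(v)-p(\cdot-a)}_2\leq\lambda^{-1}\big(\norm{h-p(\cdot-a)}_2+|\lambda-1|\,\norm{p}_2\big)\leq C\sqrt\e .
\]
This proves \eqref{eq:claim}.

\smallskip
\noindent\emph{Step 3: absorbing the error.} We apply Lemma~\ref{lem:comparison} with the point $a$ of \eqref{eq:claim}. If $q_0$ is small enough and $q\leq q_0$, then
\begin{equation}\label{eq:final}
E_q(v)-E_q(u)\geq(1-Cq)\,\e\geq\frac\e2\geq\kappa\norm{v-u(\cdot-a)}_2^2
\end{equation}
for an absolute constant $\kappa>0$. In particular $E_q(w)=E_q(|w|)\geq E_q(u)$ for every normalized $w\in H^1_0(B_1)$. Thus $E_q(u)=\en(B_1)$, and \eqref{eq:final} gives \eqref{eq:stability}.
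\end{proof}

\section{Minimality of the ball}\label{sec:global}

What remains is to pass from states to sets.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $q_0$ be as in Theorem~\ref{thm:stability}, let $0\leq q\leq q_0$, and let $\Om$ be quasi-open with $|\Om|=|B_1|$. If $v\in H^1_0(\Om)$ is normalized, then $|v|\in\K$, so $E_q(v)=E_q(|v|)\geq\en(B_1)$ by \eqref{eq:stability}. Hence $e_q(|B_1|)=\en(B_1)$. This value is attained by every set that agrees with a translate of $B_1$ up to capacity zero, because sets of capacity zero do not affect the space $H^1_0$.

Conversely, suppose that $\en(\Om)=\en(B_1)$, and let $v_n\in H^1_0(\Om)$ be a nonnegative normalized minimizing sequence. By \eqref{eq:stability} there are points $a_n$ with $\norm{v_n-u(\cdot-a_n)}_2\to0$. Then $\int_\Om u(x-a_n)^2\dd x\to1$. Since $u$ is bounded with compact support and $|\Om|<\infty$, the sequence $a_n$ is bounded. After passing to a subsequence and translating $\Om$, we have $v_n\to u$ in $L^2$, and weakly in $H^1$. Therefore $u\in H^1_0(\Om)$. As $u$ is continuous and positive in $B_1$, this forces $\capa(B_1\setminus\Om)=0$.

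Since the volumes agree, it follows that $|\Om\setminus B_1|=0$. Up to capacity zero, every quasi-open set of finite measure is the positivity set of a nonnegative quasi-continuous function $w\in H^1(\R^3)$, for example of its torsion function (see \cite{Vel}). For our set $\Om$, such a $w$ vanishes almost everywhere outside $B_1$. Because $\partial B_1$ is smooth, $w\in H^1_0(B_1)$, so $w$ vanishes quasi-everywhere outside $B_1$. Thus $\capa(\Om\setminus B_1)=0$ as well.
\end{proof}

\begin{remark}[Other volumes and the asymmetry]\label{rem:asym}
The substitution $v\mapsto\rho^{-3/2}v(\cdot/\rho)$ shows that $\en(\rho\Om)=\rho^{-2}\mathcal E_{q\rho}(\Om)$. Hence Theorem~\ref{thm:global} holds for the volume $|B_\rho|$ whenever $q\rho\leq q_0$.

The proof also controls the shape of an arbitrary competitor. Let $\Om$ be open with $|\Om|=|B_1|$, and let
\[
\tau(\Om)\defeq\sup\Big\{\Big(\int w\dd x\Big)^2\Big/\norm{\nabla w}_2^2\colon w\in H^1_0(\Om),\ w\neq0\Big\}
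\]
be its torsional rigidity. For $\Om=B_1$ the supremum is attained at $p$. Let $v\in H^1_0(\Om)$ be nonnegative and normalized. If $\e(v)\leq\e_0$, then testing with the function $h$ of Section~\ref{sec:stability} and using \eqref{eq:d} and \eqref{eq:h} gives $\tau(B_1)-\tau(\Om)\leq C\e(v)$. If $\e(v)>\e_0$, this bound is trivial. By \eqref{eq:final} and the sharp quantitative Saint-Venant inequality of \cite{BDV}, which is used only here, we obtain
\[
\en(\Om)-\en(B_1)\geq c\big(\tau(B_1)-\tau(\Om)\big)\geq c\inf_{a\in\R^3}|\Om\triangle(B_1+a)|^2,\qquad0\leq q\leq q_0 .
\]
In \cite{Top} this asymmetry estimate is obtained for nearly spherical sets.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKN23} M.~Allen, D.~Kriventsov, and R.~Neumayer, \emph{Sharp quantitative Faber--Krahn inequalities and the Alt--Caffarelli--Friedman monotonicity formula}, Ars Inven. Anal. (2023), Paper No.~1.

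\bibitem{AKN25} M.~Allen, D.~Kriventsov, and R.~Neumayer, \emph{Quantitative resolvent and eigenfunction stability for the Faber--Krahn inequality}, preprint (2025), arXiv:2504.13053.

\bibitem{BDV} L.~Brasco, G.~De~Philippis, and B.~Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. \textbf{164} (2015), 1777--1831.

\bibitem{FJ} N.~Fusco and V.~Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937; arXiv:1111.4866.

\bibitem{GMR} A.~Guerra, J.~M.~Machado, and J.~P.~G.~Ramos, \emph{On the effective sharp stability of the Faber--Krahn inequality}, preprint (2026), arXiv:2609.07772.

\bibitem{Jul} V.~Julin, \emph{Isoperimetric problem with a Coulomb repulsive term}, Indiana Univ. Math. J. \textbf{63} (2014), 77--89.

\bibitem{Kla} B.~Klartag, \emph{Marginals of geometric inequalities}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1910, Springer, 2007, 133--166.

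\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{MMR26} D.~Mazzoleni, R.~Moraschi, and B.~Ruffini, \emph{Rigidity of the ball for Hartree-type energies and second shape derivative via a continuity argument}, preprint (2026), arXiv:2610.29958.

\bibitem{MMR} D.~Mazzoleni, C.~B.~Muratov, and B.~Ruffini, \emph{An optimal design problem for a charge qubit}, Comm. Partial Differential Equations \textbf{50} (2025), 1029--1073.

\bibitem{Top} I.~Topaloglu, \emph{Minimality and stability of the ball for the charge-qubit energy}, preprint (2026), arXiv:2610.27218.

\bibitem{Vel} B.~Velichkov, \emph{Existence and Regularity Results for Some Shape Optimization Problems}, Edizioni della Normale, Pisa, 2015.

\bibitem{Wei} H.~F.~Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

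\end{thebibliography}

\end{document}
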